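\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Real}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Two-dimensional monotone families]
{A short proof of the triangulation theorem for two-dimensional monotone families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification 14P10, 03C64, 57Q15}

\begin{abstract}
Consider a definable family of compact sets $S_\delta$ which grow as $\delta$ decreases to $0$, all contained in
a compact definable set $K$ of dimension at most two.
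Basu, Gabrielov and Vorobjov proved that $K$ has a definable triangulation on each simplex of which the family is
topologically equivalent to a model family, there being five models in a triangle.
We give a short proof of this theorem, including its version for strong topological equivalence.
We write $S_\delta=\{f\ge\delta\}$, triangulate the height function on the closure of the graph of $f$,
and project to $K$.
This cuts $K$ into points, arcs, triangles and bigons, and a barycentric subdivision of these cells is
the required triangulation.
The equivalences with the models are given by explicit formulae.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Fix an o-minimal structure on the real field, such as the structure of semi-algebraic sets,
and a compact set $K\subset\Real^n$ definable in it.

\begin{definition}[\cite{BGV}, Definition~1.1]\label{def:family}
A definable family $\{S_\delta\}_{\delta>0}$ of compact subsets of $K$ is {\em monotone} if, for some
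$\delta_0>0$, we have $S_\delta\subset S_\eta$ whenever $0<\eta<\delta\le\delta_0$.
\end{definition}

In general no triangulation of $K$ makes all the sets $S_\delta$ unions of simplices.
One can ask instead that $S_\delta$ move inside each simplex according to one of finitely many patterns, called
{\em model families}.
The main theorem of Basu, Gabrielov and Vorobjov \cite[Theorem~9.13]{BGV} says that this can be achieved
when $\dim K\le 2$.
The purpose of this paper is to prove that theorem (Theorem~\ref{th:main} below) by a short direct argument.

The sets $S_\delta$ are the superlevel sets of a definable function $f$, which is usually discontinuous.
On the closure of the graph of $f$, however, the height function is continuous, and so it becomes piecewise affine
in a suitable triangulation.
After a subdivision, the projection to $K$ either embeds a given closed triangle, or collapses one of its edges and
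turns it into a bigon.
We subdivide the resulting cells barycentrically.
On each new simplex $f$ is an affine function, except on one triangle in each bigon, where it comes from an affine
function on a quadrilateral with a collapsed side.
In both situations the comparison with a model family takes a few lines.

\subsection*{Background and earlier work}

The problem comes from the work of Gabrielov and Vorobjov \cite{GV}, who replaced a definable set by a homotopy
equivalent compact one, built from an approximating family.
They needed the family to be ``separable'', and conjectured that this hypothesis can be dropped.
The triangulation theorem is the tool with which their conjecture was proved in dimension two in \cite{BGV}.

The proof of the triangulation theorem in \cite{BGV} is the only earlier one known to us.
It rests on the theory of monotone cells from \cite{BGV1,BGV2}.
It constructs a cylindrical decomposition with monotone cells, refines it to remove separatrices, and
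subdivides the cells along monotone curves \cite[Sections~3, 8, 9]{BGV}.
The families so obtained are then classified by Boolean functions, and the combinatorial type is shown to
determine the topological type \cite[Sections~5--7]{BGV}.
We need none of these steps.
They also yield results about monotone cells in the given coordinates of $\Real^n$
(\cite{BGV}, Theorems~3.20 and 9.1(i)--(iii)), which are not part of the main theorem and are not reproved here.

Several ideas below are taken from \cite[Sections~4 and 9]{BGV}: to work with the graph of $f$, to subdivide twice,
to order the vertices starting from the centre of a cell, and to approach a blow-up point along an edge on which $f$ has
a positive limit.
The simplification comes from making $f$ affine before anything else is done.

\subsubsection*{Relation to the triangulation of continuous functions}

Besides definable choice, the monotonicity theorem and the basic properties of dimension
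\cite[Chapters~3, 4, 6]{Dries}, we use one result without proof.
This is the classical theorem that a {\em continuous} definable function on a compact set can be triangulated
(Proposition~\ref{prop:functions}); see Shiota \cite{Shiota89,Shiota14} and Coste \cite{Coste}.
It does not address the main difficulty with monotone families, which is the presence of blow-up points.
For instance, the family $\{y\ge\delta x\}$ in the triangle $\{0\le y\le x\le1\}$ corresponds to $f=y/x$.
The closure of the graph contains a vertical segment, and its projection to $K$ is a blow-down map, which cannot be
triangulated.
Such points are dealt with in Lemmas~\ref{le:corner} and \ref{le:cells} and in Section~\ref{sec:triang}.

\subsection*{Organization of the paper}

Section~\ref{sec:models} recalls the model families and the equivalence relations, and proves two elementary
lemmas about them.
In Section~\ref{sec:cells} we cut $K$ into cells on which $f$ is affine.
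In Section~\ref{sec:triang} we subdivide these cells and prove the theorem.

\section{Model families and topological equivalence}\label{sec:models}

Simplices and their faces are open, and $[x_0,\ldots,x_m]$ denotes a closed simplex.
We use barycentric coordinates on the standard simplex
$$\Delta^m:=\{(t_0,\ldots,t_m)\in\Real_{>0}^{m+1}\mid t_0+\cdots+t_m=1\},$$
whose vertex number $i$ is the point where $t_i=1$.
The next three definitions are those of \cite[Sections~5--7]{BGV}, written in these coordinates.

\begin{definition}\label{def:triang}
An {\em ordered definable triangulation} of $K$ is a definable homeomorphism $\Phi:|C|\to K$, where $C$ is a finite
simplicial complex in which the vertices of each simplex are totally ordered, consistently on common faces.
The {\em simplices} of the triangulation are the images of the simplices of $C$.
For such a simplex $\Lambda$ of dimension $m$, the order and the map $\Phi$ determine a homeomorphism
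$\overline{\Delta^m}\to\overline\Lambda$.
Any homeomorphism $\overline{\Delta^m}\to\overline\Lambda$ which takes each face onto the same set as this one does is
called {\em face-preserving}.
In particular, a face-preserving homeomorphism of $\overline{\Delta^m}$ is one that maps each face onto itself.
\end{definition}

\begin{definition}\label{def:model}
For $m\le2$, the {\em model families} in $\Delta^m$ are
$$V^k_\delta:=\{t\in\Delta^m\mid t_0+\cdots+t_{k-1}\ge\delta\},\qquad k=0,\ldots,m+1,$$
and, when $m=2$, also
$$W_\delta:=\{t\in\Delta^2\mid t_0+t_1\ge\delta\ \text{ or }\ t_0\ge t_1\}.$$
\end{definition}

Thus $V^0_\delta=\emptyset$, and $V^{m+1}_\delta=\Delta^m$ for $\delta\le1$.
For $m=2$, substituting $t_0=1-t_1-t_2$ in $V^0_\delta,V^1_\delta,V^2_\delta,W_\delta,V^3_\delta$ gives the
families (0)--(4) listed after Definition~6.14 in \cite{BGV}.

\begin{definition}\label{def:equiv}
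A family $A_\delta$ in an $m$-simplex $\Lambda$ is {\em topologically equivalent} to a family $V_\delta$ in $\Delta^m$
if there are face-preserving homeomorphisms $g',g'':\overline{\Delta^m}\to\overline\Lambda$, independent of $\delta$,
such that
$$g'(V_\delta)\subset A_\delta\subset g''(V_\delta)\quad\text{for all small }\delta>0.$$
It is {\em strongly topologically equivalent} to $V_\delta$ if, in addition, for each small $\delta>0$ there is a
face-preserving homeomorphism $g_\delta:\overline{\Delta^m}\to\overline\Lambda$ with $g_\delta(V_\delta)=A_\delta$.
\end{definition}

\begin{notation}
For $\lambda,\mu\in(0,1)$, let $\varphi_{\lambda,\mu}$ be the homeomorphism of $[0,1]$ which takes $0,\lambda,1$ to
$0,\mu,1$ and is affine on $[0,\lambda]$ and on $[\lambda,1]$.
\end{notation}

The first lemma is a form of a standard fact of piecewise linear topology (cf.\ \cite[Section~2, (13)]{Shiota14}).

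\begin{lemma}\label{le:affine}
Let $M$ be a finite simplicial complex, and let $\ell:|M|\to[0,\infty)$ be affine on each closed simplex.
Let $s$ be the function, affine on each closed simplex, which equals $1$ at the vertices where $\ell>0$ and $0$ at the
other vertices.
Then there is a semi-algebraic homeomorphism $h$ of $|M|$, mapping each simplex onto itself, such that
$h(\{s\ge\delta\})=\{\ell\ge\delta\}$ for all small $\delta>0$.
\end{lemma}

\begin{proof}
Take $\eps\in(0,1)$ smaller than all positive values of $\ell$ at the vertices.
A point $x$ with $0<s(x)<1$ can be written uniquely as $x=s(x)u+(1-s(x))w$, where $u$ and $w$ lie in the closure of the
simplex containing $x$, with $s(u)=1$ and $s(w)=0$.
Then $\ell(u)>\eps$ and $\ell(w)=0$.
Set
$$h(x):=s'u+(1-s')w,\quad\text{where } s':=\varphi_{\eps,\,\eps/\ell(u)}(s(x)),$$
and set $h(x):=x$ if $s(x)\in\{0,1\}$.
The map $h$ is a bijection of each segment $[w,u]$, and hence of each simplex.
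It is continuous, because $u$ and $w$ depend continuously on $x$, and $s'-s(x)\to0$ uniformly as $s(x)$ tends to
$0$ or $1$.
By compactness it is a homeomorphism.
Since $\ell(h(x))=s'\ell(u)$, we have $\ell\circ h=s$ on $\{s\le\eps\}$ and $\ell\circ h>\eps$ on $\{s>\eps\}$.
This gives the claim for $\delta\le\eps$.
\end{proof}

Let $Q:=[0,1]^2$, and consider the blow-down map
$$\beta:Q\to\overline{\Delta^2},\qquad \beta(r,\theta):=(r\theta,\ r(1-\theta),\ 1-r).$$
It is surjective, collapses the side $r=0$ to the vertex $2$, and identifies no other points.
So $(r,\theta)$ are coordinates on $\overline{\Delta^2}$ away from that vertex, and $\Delta^2$ corresponds to the open
square.

\begin{lemma}\label{le:corner}
The family $B_\delta:=\Delta^2\cap\{\max(r,\theta)\ge\delta\}$ is strongly topologically equivalent to $W_\delta$.
\end{lemma}

\begin{proof}
Let $\delta<1/2$.
The complements of the two sets in $\Delta^2$ are
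$$\Delta^2\setminus W_\delta=\{r<\delta,\ \theta<1/2\},\qquad
\Delta^2\setminus B_\delta=\{r<\delta,\ \theta<\delta\}.$$
Hence $W_\delta\subset B_\delta$, and we take the identity for $g'$.
For $r>0$ put
$$g''(r,\theta):=(r,\varphi_{1/2,\,r/2}(\theta)),\qquad g_\delta(r,\theta):=(r,\varphi_{1/2,\,\delta}(\theta)).$$
Both maps preserve $r=1-t_2$, so they extend continuously to the vertex $2$ and give face-preserving homeomorphisms of
$\overline{\Delta^2}$.
They take $\Delta^2\setminus W_\delta$ onto $\{r<\delta,\ \theta<r/2\}\subset\Delta^2\setminus B_\delta$ and onto
$\Delta^2\setminus B_\delta$, respectively.
Therefore $B_\delta\subset g''(W_\delta)$ and $B_\delta=g_\delta(W_\delta)$.
\end{proof}

\section{Decomposition into triangles and bigons}\label{sec:cells}

We first replace the family by a function.
This is part of \cite[Lemma~4.6]{BGV}; we include a proof.

\begin{lemma}\label{le:function}
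For a monotone family $\{S_\delta\}$ in $K$ there is a bounded definable function $f:K\to[0,\infty)$ such that
$S_\delta=\{f\ge\delta\}$ for all small $\delta>0$.
\end{lemma}

\begin{proof}
With $\delta_0$ as in Definition~\ref{def:family}, let
$f(x):=\sup(\{0\}\cup\{\delta\in(0,\delta_0]\mid x\in S_\delta\})$.
Then $\{f>\delta\}\subset S_\delta\subset\{f\ge\delta\}$ for $0<\delta\le\delta_0$.
Suppose that the second inclusion is strict for infinitely many $\delta$.
By o-minimality, definable choice and the monotonicity theorem, there is a continuous curve $\gamma$, defined on an open
interval, with $f(\gamma(\delta))=\delta$ and $\gamma(\delta)\notin S_\delta$.
But $\gamma(\eta)\in S_\delta$ for $\eta>\delta$, and $S_\delta$ is closed, so $\gamma(\delta)\in S_\delta$.
This is a contradiction.
\end{proof}

\begin{proposition}[\cite{Coste}, Theorem~4.5; see also \cite{Shiota14}, Theorem~3.2]\label{prop:functions}
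Let $\Gamma$ be a compact definable set, $\ell:\Gamma\to\Real$ a continuous definable function, and
$\Gamma_1,\ldots,\Gamma_q$ definable subsets of $\Gamma$.
There are a finite simplicial complex $L$ and a definable homeomorphism $\Psi:|L|\to\Gamma$ such that $\ell\circ\Psi$ is
affine on each closed simplex and each $\Psi^{-1}(\Gamma_j)$ is a union of simplices.
\end{proposition}

For constant $\ell$ this is the usual triangulation theorem for compact definable sets.

\begin{lemma}\label{le:cells}
Let $\dim K\le2$, and let $f:K\to[0,\infty)$ be a bounded definable function.
There is a finite partition of $K$ into definable sets, called {\em cells}, such that for each cell $D$ there are an
affine simplex $T$, a continuous definable map $p:\overline T\to K$ and an affine function
$\ell:\overline T\to[0,\infty)$ with the following properties.
\begin{enumerate}[(i)]
\item
We have $p(T)=D$ and $f\circ p=\ell$ on $T$, and $p$ maps each face of $T$ onto a cell.
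\item
Either $p$ is injective, or $\overline T$ is a triangle $[a,b,c]$, the only fibre of $p$ with more than one point is
$[a,b]$, and $\ell(b),\ell(c)>0$.
\end{enumerate}
\end{lemma}

In the second case of (ii) we call $D$ a {\em bigon}.

\begin{proof}
Let $G\subset K\times\Real$ be the graph of $f$, and $\Gamma$ its closure, which is compact.
Let $p:\Gamma\to K$ and $\ell:\Gamma\to[0,\infty)$ be the two projections.
The set $N:=p^{-1}(p(\Gamma\setminus G))$ contains every fibre of $p$ with more than one point.
It is the union of $\Gamma\setminus G$ and the graph of $f$ over $p(\Gamma\setminus G)$.
Since $\dim(\Gamma\setminus G)<\dim G\le2$, we have $\dim N\le1$.

Apply Proposition~\ref{prop:functions} to $\ell$ and the subsets $G$ and $N$, and identify $\Gamma$ with $|L|$.
Then $N$ lies in the union $E$ of the vertices and edges of $L$.

By the monotonicity theorem, we can subdivide the edges so that $p$ is constant or injective on each closed edge.
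Triangulate the set $X:=p(E)$, of dimension at most one, so that the images of all vertices of the subdivided $E$ are
vertices of $X$.
On each edge where $p$ is injective, add the preimages of the vertices of $X$ as further vertices.
Now each edge in $E$ is mapped either to a vertex of $X$, or onto an open arc which joins two vertices of $X$ and
contains none.
So $p$ maps each simplex in $E$ onto a simplex of $X$.
Finally, subdivide each triangle of $L$ as the cone from its barycentre over its subdivided boundary.
Call the resulting complex $L'$.

We define the cells to be the sets $p(T)$, where $T\in L'$ and $T\subset G$, and equip them with the restrictions of $p$
and $\ell$ to $\overline T$.
They form a partition of $K$ because $p|_G$ is a bijection, and $f\circ p=\ell$ on $G$.
To finish (i), we check that $p(T)$ is a cell also when $T\in L'$ lies in $\Gamma\setminus G$.
Take $x\in p(T)$, and let $T'\subset G$ be the simplex of $L'$ containing $(x,f(x))$.
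Both $T$ and $T'$ meet $N$, so they lie in $E$.
Their images are simplices of $X$ containing $x$, hence $p(T)=p(T')$.

To prove (ii), let $T\subset G$.
If $T\subset E$, then $p$ is injective on $T$, and therefore on $\overline T$.
Otherwise $T$ lies in a triangle of $L$ and has its barycentre $c$ as a vertex, while $\overline T\cap E$ is empty,
a vertex, or a closed edge $[a,b]$.
As $N\subset E$, the map $p$ is injective on $\overline T$ unless it is constant on such an edge, and then $[a,b]$ is its
only fibre in $\overline T$ with more than one point.
In that case $\ell(a)\ne\ell(b)$, because a point of $\Gamma$ is determined by its two projections.
Name the endpoints so that $\ell(b)>\ell(a)\ge0$.
On the closed triangle of $L$ the affine function $\ell$ is non-negative and not identically zero, so it is positive at
the barycentre $c$.
\end{proof}

\section{Triangulation with model families}\label{sec:triang}

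\begin{theorem}\label{th:main}
Let $K\subset\Real^n$ be a compact definable set with $\dim K\le2$, and $\{S_\delta\}_{\delta>0}$ a monotone family
in $K$.
There is an ordered definable triangulation of $K$ such that, for each of its simplices $\Lambda$, the family
$S_\delta\cap\Lambda$ is strongly topologically equivalent to a model family.
\end{theorem}

We first describe the simplices, and then deduce the theorem from two lemmas.

Take $f$ from Lemma~\ref{le:function} and the cells from Lemma~\ref{le:cells}.
For each cell $D$, the set $\overline D\setminus D=p(\overline T\setminus T)$ is closed and is a union of cells of smaller
dimension.
A {\em flag} is a sequence of cells $F=(D_0,\ldots,D_m)$ with $D_{i+1}\subset\overline{D_i}\setminus D_i$ for all $i<m$.
Non-empty subsequences of flags are flags.
Hence the flags are the simplices of a finite simplicial complex $C$, with vertices ordered as written.

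Choose a point $z_D$ in each cell $D$.
Let $F=(D_0,\ldots,D_m)$ be a flag, and let $T,p,\ell$ be the data attached to $D_0$.
Let $x_i\in\overline T$ be the point with $p(x_i)=z_{D_i}$.
It is unique unless $D_0$ is a bigon and $D_i=p([a,b])$, in which case we take $x_i:=b$.
If $D_0$ is a bigon, we call the flag formed by the images of $T$, of the edge $(a,c)$ and of the vertex $a$
{\em exceptional} (see Figure~\ref{fig:bigon}).
All other flags are {\em ordinary}.
We define a polyhedron $P_F\subset\overline T$ and a definable homeomorphism $g_F:\overline{\Delta^m}\to p(P_F)$
as follows.

\begin{itemize}
\item
Let $F$ be ordinary.
Then $x_0\in T$, and each $x_{i+1}$ lies on the boundary of the face of $T$ containing $x_i$.
Put $P_F:=[x_0,\ldots,x_m]$ and
$$g_F(t):=p(t_0x_0+\cdots+t_mx_m).$$
This map is injective, since in the case of a bigon $P_F\cap[a,b]\subset\{b\}$.
\item
Let $F$ be exceptional.
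Put $P_F:=[a,x_0,x_1]\cup[a,x_0,b]$.
Cut the square $Q$ into two triangles by the diagonal $r=\theta$.
Let $\kappa:Q\to P_F$ be the homeomorphism, affine on both triangles, with
$$\kappa(0,0)=a,\quad\kappa(0,1)=b,\quad\kappa(1,1)=x_0,\quad\kappa(1,0)=x_1.$$
The maps $p\circ\kappa$ and $\beta$ have the same fibres in the compact set $Q$.
So there is a unique homeomorphism $g_F$ with $g_F\circ\beta=p\circ\kappa$.
\end{itemize}
In both cases let $\Lambda_F:=g_F(\Delta^m)$.
This is the image under $p$ of the relative interior of $P_F$.

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!25] (0,0)--(2,0.6)--(1.3,1.2)--(0,2.4)--cycle;
\draw (0,0)--(4,1.2)--(0,2.4);
\draw[very thick] (0,0)--(0,2.4);
\draw (0,2.4)--(1.3,1.2)--(4,1.2);
\draw (2,0.6)--(1.3,1.2)--(2,1.8);
\node[left] at (0,0) {$a$};
\node[left] at (0,2.4) {$b$};
\node[right] at (4,1.2) {$c$};
\node[below left] at (1.35,1.25) {$x_0$};
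\node[below] at (2.1,0.6) {$x_1$};
\draw[->] (4.8,1.2)--(5.7,1.2) node[midway,above] {$p$};
\fill[gray!25] (9,0.2) parabola (7,1.2) -- (9,1.2) -- cycle;
\draw (9,0.2) parabola (7,1.2);
\draw (9,0.2) parabola (11,1.2);
\draw (9,2.2) parabola (7,1.2);
\draw (9,2.2) parabola (11,1.2);
\draw (7,1.2)--(11,1.2);
\draw (9,0.2)--(9,2.2);
\fill (7,1.2) circle (2pt);
\node[left] at (7,1.2) {$2$};
\node[right] at (11,1.2) {$2$};
\node[below] at (9,0.2) {$1$};
\node[above] at (9,2.2) {$1$};
\node[above right] at (9,1.2) {$0$};
\end{tikzpicture}
\caption{Subdivision of a bigon, with the order of the vertices.
The shaded pieces correspond to the exceptional flag.}
\label{fig:bigon}
\end{figure}

\begin{lemma}\label{le:triang}
The sets $\Lambda_F$ are the simplices of an ordered definable triangulation $\Phi:|C|\to K$, and each $g_F$ is
face-preserving.
\end{lemma}

\begin{proof}
This is the classical barycentric subdivision of a regular cell complex.

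For the flags $F$ starting with a given cell $D_0$, the relative interiors of the $P_F$ partition $T$.
Indeed, if $p$ is injective, they are the simplices inside $T$ of the barycentric subdivision whose centres are the
preimages of the points $z_D$.
For a bigon, they are the point $x_0$, four segments issuing from it, three triangles and one quadrilateral, as in
Figure~\ref{fig:bigon}.
Hence the sets $\Lambda_F$, over all flags, partition $K$.

Next, $g_F$ maps the face of $\Delta^m$ with vertices $i_0<\cdots<i_k$ onto $\Lambda_{F'}$, where
$F'=(D_{i_0},\ldots,D_{i_k})$.
Indeed, for both kinds of flags the vertex $i$ goes to $z_{D_i}$, and the edge with vertices $0,i$ goes onto the image of
the open segment $(x_0,x_i)$.
The edge with vertices $1,2$ goes onto the open subarc of $D_1$ between $z_{D_1}$ and the endpoint $D_2$, and this subarc
is $\Lambda_{(D_1,D_2)}$.

Identify each closed $m$-simplex $F$ of $C$ with $\overline{\Delta^m}$ according to the order of its vertices.
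On it, put $\Phi:=g_F$ if $m\le1$.
If $m=2$, then $\Phi$ is already defined on the boundary of $F$, and by the previous paragraph $g_F^{-1}\circ\Phi$ is a
definable homeomorphism of this boundary preserving each face.
Extend it by coning from the barycentre to a homeomorphism $e_F$ of $\overline{\Delta^2}$, and put $\Phi:=g_F\circ e_F$.
The map $\Phi$ is definable and continuous, and takes each simplex $F$ bijectively onto $\Lambda_F$.
So it is a homeomorphism of the compact set $|C|$ onto $K$.
By construction, $\Phi$ and $g_F$ take each face of $F$ onto the same set.
\end{proof}

\begin{lemma}\label{le:families}
For each flag $F$ there is a definable face-preserving homeomorphism
$g:\overline{\Delta^m}\to\overline{\Lambda_F}$, independent of $\delta$, such that the family
$g^{-1}(S_\delta\cap\Lambda_F)$ coincides, for all small $\delta>0$, with one of the families $V^k_\delta$ or with
$B_\delta$.
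\end{lemma}

\begin{proof}
Let $F$ be ordinary.
For $t\in\Delta^m$ the point $t_0x_0+\cdots+t_mx_m$ lies in $T$, so
$$f(g_F(t))=t_0\ell(x_0)+\cdots+t_m\ell(x_m).$$
If $\ell(x_i)=0$, then the non-negative affine function $\ell$ vanishes on the closure of the face of $T$ containing
$x_i$, and hence at all $x_j$ with $j>i$.
Thus there is $k\in\{0,\ldots,m+1\}$ such that $\ell(x_i)>0$ exactly when $i<k$.
Apply Lemma~\ref{le:affine} to the function $\sum t_i\ell(x_i)$ on $\overline{\Delta^m}$.
Here $s=t_0+\cdots+t_{k-1}$, so $g:=g_F\circ h$ maps $V^k_\delta$ onto $S_\delta\cap\Lambda_F$.

Let $F$ be exceptional.
Since $\kappa$ maps the open square into $T$, we have $f\circ g_F\circ\beta=\ell\circ\kappa$ there.
From $\ell(b),\ell(c)>0$ we see that $\ell$ is positive at $b$, $x_0$ and $x_1$.
If also $\ell(a)>0$, then $\Lambda_F\subset S_\delta$ for small $\delta$, and $g:=g_F$ gives the family $V^3_\delta$.
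If $\ell(a)=0$, apply Lemma~\ref{le:affine} to $\ell\circ\kappa$ on $Q$, triangulated by the diagonal $r=\theta$.
Here $s=\max(r,\theta)$.
The homeomorphism $h$ preserves each side and each vertex of $Q$, so $\beta\circ h=\tilde h\circ\beta$ for a
face-preserving homeomorphism $\tilde h$ of $\overline{\Delta^2}$.
Then $g:=g_F\circ\tilde h$ maps $B_\delta$ onto $S_\delta\cap\Lambda_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take the triangulation from Lemma~\ref{le:triang} and, for each simplex, the homeomorphism $g$ from
Lemma~\ref{le:families}.
If the family there is $V^k_\delta$, then $g$ serves as $g'$, $g''$ and $g_\delta$ in Definition~\ref{def:equiv}.
If it is $B_\delta$, then composing $g$ with the homeomorphisms of Lemma~\ref{le:corner} gives a strong topological
equivalence with $W_\delta$.
\end{proof}

\begin{remark}
The proof gives a little more than was stated.
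\begin{enumerate}[(i)]
\item
All the homeomorphisms are definable.
By Lemma~\ref{le:families}, if $W_\delta$ is replaced by $B_\delta$ in the list of models, then on each simplex a single
homeomorphism takes the model exactly onto $S_\delta\cap\Lambda$ for all small $\delta$.
\item
The triangulation can be made compatible with any finitely many definable sets $A_j\subset K$.
It suffices to add the sets $G\cap p^{-1}(A_j)$ to $G$ and $N$ in the proof of Lemma~\ref{le:cells}.
\end{enumerate}
\end{remark}

\end{document}
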